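\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\newcommand{\sect}[1]{\vspace{.2in}\noindent{\bf #1.}\ }
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\itm}[1]{\medskip\noindent{\it #1.}\ }
\begin{document}

\centerline{\Large\bf On the Treves Tests for the GD Hierarchies:}
\vspace{.05in}
\centerline{\Large\bf Their Complete List and Their Independence.}
\vspace{.3in}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dickey (arXiv: nlin/0407016) found two conjugated groups of residue tests for
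the first integrals of the GD hierarchies and left their independence open. We
find all tests: for operators of order $n$ the maximal ones are numbered by the
$n$-core partitions. For cores with hooks shorter than $n$, the implications
between them are given exactly by the Littlewood--Richardson rule. For KdV and
Boussinesq, all maximal tests but the simplest are independent. For every
$n\ge4$ there are further implications.
\end{abstract}

\sect{1} We take up a question left open in Dickey's note [2]. The $n$th
Gelfand--Dickey (GD) hierarchy, $n\ge2$, is built on the operator
$$L=\p^n+u_{n-2}\p^{n-2}+\dots+u_0,\qquad \p=d/dx,$$
and the densities of its first integrals are $H_m=\res_\p L^{m/n}$, $m\ge1$. Let
$\cA$ be the algebra of complex differential polynomials in the $u_j$. When the
$u_j$ are Laurent series in $x$, each $P\in\cA$ becomes a Laurent series $P[L]$,
and one can ask whether
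\begin{equation}\label{res}\res_xP[L]=0.\end{equation}
Treves [3] characterized the first integrals of KdV ($n=2$) by requiring
\eqref{res} for all $u_0=-2x^{-2}+a_0+a_2x^2+a_3x^3+\cdots$. For the Boussinesq
hierarchy the following is known; the first two cases are from [1] and the third
is from [2].

\stat{Proposition (Dickey)} Let $n=3$, $u_1=\alpha x^{-2}+\sum_{i\ge1}a_ix^i$ and
$u_0=\beta x^{-3}+\sum_{i\ge0}b_ix^i$. All $H_m$ satisfy \eqref{res} in each of
the cases

(i) $\alpha=-3$, $\beta=3$, $b_1=a_2$;

(ii) $\alpha=-6$, $\beta=12$, $b_1=2a_2$, $b_2=2a_3$;

(ii$^*$) $\alpha=-6$, $\beta=0$, $b_1=0$, $b_2=a_3$.

\medskip
For general $n$, the note [2] gives the singular parts of $2n-3$ such tests. It
leaves open whether the tests are independent, even for $n=3$. We shall find all
tests and study which of them imply which.

Fix $N$ and take $u_j\in x^{-N}\C[[x]]$. Let the coefficients of
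$x^{-N},\dots,x^{N-1}$ range over an irreducible affine variety, and leave the
higher ones free. Call the resulting set $T$ of operators a {\it family}. We say
that $P$ {\it passes} $T$ if \eqref{res} holds for all $L\in T$. A {\it test} is
a family that contains an operator with a pole and is passed by all $H_m$. A test
$T$ {\it follows from} a set $\cS$ of tests if every $P$ that passes all members
of $\cS$ passes $T$.

An operator is {\it monodromy-free} if $L\psi=\zeta\psi$, with $\zeta$ an
indeterminate, has $n$ independent Laurent series solutions. We recall in
Section 2 that such an operator is Fuchsian, with integer exponents
$e_1<\dots<e_n$ distinct modulo $n$, and that
\begin{equation}\label{type}
\bigcup_{i}(e_i+n\N)=\{\,i-1-\la_i:\ i\ge1\,\},\qquad \N=\{0,1,\dots\},
\end{equation}
where $\la$ is an $n$-core, i.e., a partition with no hook length divisible by
$n$. We call $\la$ the {\it type} of $L$ and write $X_\la$ for the set of
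monodromy-free operators of this type.

\stat{Theorem 1} Each $X_\la$ with $\la\ne\emptyset$ is a test. Every test,
whatever the order of its poles, is contained in exactly one of these.

\medskip
Define $c(T)$ by saying that a test $T$ has codimension $\binom n2+c(T)$ among
all Fuchsian operators with the same exponents. We shall see that $c(X_\la)$ is
the number $\ell(\la)$ of hooks of $\la$ shorter than $n$. So $c(T)\ge2$ for
every test except $X_{(1)}$. Let $s_\la$ denote the Schur functions.

\stat{Theorem 2} Let a test $T$ of type $\mu$ follow from a finite set $\cS$ of
tests, $X_{(1)}\notin\cS$. Then either $T$ is contained in a member of $\cS$, or
there are $T_1,\dots,T_r\in\cS$, with $r\ge2$ and repetitions allowed, of types
$\la^1,\dots,\la^r$, such that
\begin{equation}\label{main}
s_\mu\ \text{occurs in}\ s_{\la^1}\cdots s_{\la^r}\qquad\text{and}\qquad
\sum_{a=1}^r\bigl(c(T_a)-1\bigr)\le c(T)-2 .
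\end{equation}

\stat{Theorem 3} Let $S$ be a finite set of nonempty $n$-cores and $\mu$ a
nonempty $n$-core.

(a) Every test follows from $X_{(1)}$.

(b) Suppose all hooks of $\mu$ are shorter than $n$. Then $X_\mu$ follows from
the tests $X_\la$, $\la\in S$, if and only if $s_\mu$ occurs in some product of
the $s_\la$, $\la\in S$, repetitions allowed.

(c) For $n=2$ and $n=3$, $X_\mu$ follows from the tests $X_\la$, $\la\in S$, only
if $\mu\in S$ or $(1)\in S$. For every $n\ge4$ this is false: $X_{(2,2)}$ follows
from $X_{(2)}$.

\itm{Examples} Let $n=3$. The tests (i), (ii), (ii$^*$) have exponents
$(-1,1,3)$, $(-2,2,3)$, $(-1,0,4)$, hence types $(1)$, $(2)$, $(1,1)$. They impose
$5$, $6$, $6$ conditions on a Fuchsian operator with these exponents, so
$c=2,3,3$, and each is a hypersurface in its $X_\la$. Since \eqref{main} requires
$c(T)\ge4$, none of the three follows from the other two. Nor does $X_{(1)}$
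follow from all three, so together they do not characterize the first integrals.

For general $n$, the singular parts in [2] are $G\p^nG^{-1}$ with
$G=(\p-1/x)^N$, $0<N<n$, and their conjugates. The kernel of $G$ is spanned by
$x,\dots,x^N$, so by \eqref{darb} below the type is the row $(N)$. The conjugate
has the column $(1^N)$ as its type. By Theorem 3(b), the row test $X_{(N)}$
follows from a set of row and column tests exactly when $N$ is a sum of lengths of
rows in the set. Thus for $n\ge6$ the test $X_{(5)}$ follows from $X_{(2)}$ and
$X_{(3)}$ together, but from neither alone. The same rule holds for columns.

\sect{2} We need operators over an arbitrary field $k\supset\C$, i.e., with
$u_j\in k((x))$. An operator is {\it regular} if all $u_j\in k[[x]]$. For a
subspace $V\subset k((x))$, let $E(V)$ be the set of orders of its nonzero
elements. Call $V$ a {\it lattice} if $x^Nk[[x]]\subset V\subset x^{-N}k[[x]]$ for
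some $N$.

For every $L$ we have $Lx^s=\chi(s)x^{s-\delta}+(\text{higher powers})$ with a
nonzero polynomial $\chi$. Either $\deg\chi<n<\delta$ or $\deg\chi=n=\delta$. In
the second case $L$ is Fuchsian, and its exponents are the roots of $\chi$. Their
sum is $\binom n2$.

\stat{Lemma 1} The following are equivalent:

(a) $L$ preserves a lattice $V$;

(b) for some field $F\supset k$ and some $\zeta\in F$ transcendental over $k$, the
equation $L\psi=\zeta\psi$ has $n$ independent solutions in $F((x))$.

\noindent In this case $L$ is Fuchsian, its exponents $e_i$ are integers distinct
modulo $n$, $E(V)=\bigcup(e_i+n\N)$, and $V$ contains an $n$-dimensional kernel of
$L$. For given exponents, the condition is expressed by finitely many polynomial
equations over $\mathbb Q$ on the Laurent coefficients of $L$.

\itm{Proof} Assume (a). If $s\in E(V)$ and $\chi(s)\ne0$, then
$s-\delta\in E(V)$. So the least element of $E(V)$ in each class modulo $\delta$
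is a root of $\chi$. This forces $\delta=n$ and gives the description of $E(V)$.
Extend the scalars in $V$ to any field $F$, and let $\zeta\in F$. The operator
$L-\zeta$ lowers the order of an element of $V$ by exactly $n$, unless that order
is an exponent. An element of order $e_i$ can therefore be corrected, by elements
of higher and higher order, to a solution of $L\psi=\zeta\psi$. This gives (b)
and, for $\zeta=0$, the statement on the kernel.

Assume (b). The solutions have $n$ distinct orders, all roots of $\chi$, so $L$ is
Fuchsian. Normalize $\psi_i=\sum_{s\ge0}\gamma_sx^{e_i+s}$ by $\gamma_0=1$, and by
$\gamma_s=0$ whenever $s>0$ and $e_i+s$ is an exponent. The equation reads
$$\chi(e_i+s)\gamma_s=\zeta\gamma_{s-n}+
(\text{a $k$-linear combination of }\gamma_0,\dots,\gamma_{s-1}).$$
By induction, $\gamma_s$ is a polynomial in $\zeta$ of degree at most $s/n$. For
$s=tn$ the right side has degree exactly $t$, provided that none of
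$e_i+n,\dots,e_i+(t-1)n$ is an exponent. Then $e_i+tn$ is not an exponent either.
So the exponents are distinct modulo $n$. (This argument also applies to operators
with a term in $\p^{n-1}$.)

Now $\psi_i=\sum_t\zeta^t\psi_{i,t}$, where $\psi_{i,t}\in k((x))$ has order
$e_i+tn$ and $L\psi_{i,t}=\psi_{i,t-1}$, $\psi_{i,-1}=0$. The infinite linear
combinations of the $\psi_{i,t}$ form a lattice preserved by $L$. The required
equations say that the right side of the recursion vanishes identically in $\zeta$
for $s=e_j-e_i$, $j>i$. $\Box$

\medskip
Since $\sum e_i=\binom n2$, the set $E=E(V)$ has as many negative elements as
there are elements in $\N\setminus E$. So it has the form \eqref{type}. The boxes
of $\la$ correspond to pairs $e<g$ with $e\in E$, $g\notin E$, and the hook length
is $g-e$; see [6, I.1]. Thus $E+n\subset E$ says that $\la$ is an $n$-core.
Counting these pairs gives
\begin{equation}\label{size}
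\ell(\la)=\sum_{i<j}\Big\lfloor\frac{e_j-e_i}n\Big\rfloor,\qquad
2n|\la|=\sum_{i=1}^ne_i^2-\sum_{i=0}^{n-1}i^2 .
\end{equation}
Here $\ell(\la)=1$ only for $\la=(1)$. The set $X_\emptyset$ consists of the
regular operators. Comparing the coefficients of $\chi$ gives
$u_{n-2}=-n|\la|x^{-2}+\cdots$.

For a Fuchsian operator write $u_j=\sum_{s\ge0}u_{j,s}x^{s-(n-j)}$, and give
$u_{j,s}$ the weight $s$. On $X_\la$ the $u_{j,0}$ are constants. The {\it defect}
of a finite set of coefficients $u_{j,s}$, $s\ge1$, is their number minus their
transcendence degree over $\C$. It does not decrease when the set is enlarged. For
a monodromy-free $L$ over $k$, put
$$c(L)=\sup(\text{defects})-\tbinom n2 .$$
The {\it generic member} $L_T$ of a family $T$ is the operator whose coefficients
are the coordinate functions on $T$. For $T\subset X_\la$ we have $c(L_T)=c(T)$.

We call $L$ a {\it specialization} of $L'$ if a homomorphism of the $\C$-algebra
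generated by the coefficients of $L'$ takes them to those of $L$. Then $L$
satisfies all equations that $L'$ does. In particular, if $L'$ is monodromy-free,
then so is $L$, with the same type, and $c(L)\ge c(L')$.

Next we recall the B\"acklund transformations. Let $L$ preserve $V$, let
$Y\subset\ker L$ have dimension $a$, and let $G$ be the monic operator of order
$a$ with kernel $Y$. Write $L=\Gamma G$ and put $\tilde L=G\Gamma$. Then
$\tilde LG=GL$, so $\tilde L$ preserves the lattice $GV$. Since $G$ is Fuchsian
with exponents $E(Y)$,
\begin{equation}\label{darb}
E(GV)=\bigl(E(V)\setminus E(Y)\bigr)-a .
\end{equation}
Also $\tilde L^{m/n}=GL^{m/n}G^{-1}$, so $H_m[\tilde L]-H_m[L]$ is the derivative
of a Laurent series; see [4] and the Lemma in [2].

\stat{Lemma 2} Each $X_\la$ is a nonempty family with $c(X_\la)=\ell(\la)$, and
all $H_m$ pass it. Each member is obtained from a regular operator by a chain of
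transformations with $a=1$. Its coefficients are polynomials in those of the
regular operator and in finitely many parameters.

\itm{Proof} Let $L\in X_\la$, and let $Y$ be a line in $\ker L$ with
$E(Y)=\{e_i\}$. By \eqref{darb}, $\tilde L$ has the exponents $e_i+n-1$ and
$e_j-1$, $j\ne i$. Call its type $\tilde\la$. The kernel $\tilde Y$ of $\Gamma$
is a hyperplane in $\ker\tilde L$ with the orders $e_j-1$, $j\neq i$. Indeed,
$\tilde Y=G(\ker L)$.

Conversely, take any $\tilde L\in X_{\tilde\la}$ and any such hyperplane. The
transformation defined by it gives an $L\in X_\la$, by \eqref{darb}. It also gives
a line in $\ker L$, spanned by the inverse of the Wronskian of $\tilde Y$, which
has order $e_i$. These two constructions are mutually inverse.

In terms of normalized solutions, the lines form an affine space of dimension
$b=\#\{j:e_j>e_i\}$. The hyperplanes form one of dimension
$\tilde b=\#\{j\ne i:e_j<e_i+n\}$. The coordinates have the corresponding
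differences of exponents as weights. We obtain a bijection
$$X_\la\times\C^{b}\cong X_{\tilde\la}\times\C^{\tilde b}.$$
It is given in both directions by polynomials that preserve weights, because we
only invert series whose leading coefficient is a nonzero constant.

Hence $X_\la$ is nonempty and irreducible if and only if $X_{\tilde\la}$ is.
Comparing the transcendence degrees of the subalgebras generated in weights
$\le N$, for large $N$, gives $c(X_{\tilde\la})-c(X_\la)=\tilde b-b$. By
\eqref{size}, also $\ell(\tilde\la)-\ell(\la)=\tilde b-b$. The residues
$\res_xH_m$ are unchanged.

An inverse step lowers one exponent by $n$ relative to the others. By repeatedly
lowering the largest one we reach the exponents $0,\dots,n-1$. For $X_\emptyset$
all the assertions are clear. $\Box$

\sect{3} Lemma 2 gives the first half of Theorem 1. We now prove the second half.

Let $L$ belong to a test. It stays in the test when we add $f\p^i$ with
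$i\le n-2$ and $f\in x^N\C[[x]]$. The first variation of $H_m$ is
$\frac mnf\res_\p(\p^iL^{m/n-1})$, modulo a derivative. Therefore
\begin{equation}\label{bound}
\res_\p(\p^iL^{p/n})\in x^{-N}\C[[x]]\qquad(i\le n-2,\ p>-n).
\end{equation}
Write $L=w\p^nw^{-1}$ with a dressing operator $w$, whose coefficients may lie in
an extension of $\C((x))$. Put $\psi=we^{xz}$ and $\psi^*=(w^*)^{-1}e^{-xz}$. The
identity $\res_z(Ae^{xz})(Be^{-xz})=\res_\p AB^*$ for pseudodifferential operators
[5, Ch.~6] gives
$$\rho_i:=\psi^{(i)}\psi^*=\sum_{p\ge-i-1}z^{-p-1}\res_\p(\p^iL^{p/n}).$$
By \eqref{bound}, $\rho_0$ and $\rho_1$ belong to the domain
$\Lambda=\C[[x,z^{-1}]][x^{-1},z]$. (For $n=2$ and $\rho_1$, use that
$2\rho_1-\rho_0'$ is a Wronskian of two solutions and does not depend on $x$.)

The ring $\Lambda$ lies both in $\C((x))((z^{-1}))$ and in $F((x))$, where
$F=\C((z^{-1}))$. The element $y=\rho_1/\rho_0=\psi'/\psi$ of its fraction field
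satisfies the Riccati equation $L(\p+y)\cdot1=z^n$. Here $L(\p+y)$ means $L$ with
$\p$ replaced by $\p+y$. The same equation holds for $y_t=y(x,\omega^tz)$,
$0\le t<n$, where $\omega=e^{2\pi i/n}$. Since $y=z+O(1)$, the determinant
$\det\bigl((\p+y_t)^i\cdot1\bigr)_{0\le i,t<n}$ has a nonzero Vandermonde
determinant as its leading term in $z$. So it is not zero.

Now regard the $y_t$ as elements of $F((x))$. We claim that the polar part $v$ of
$y$ has complex coefficients. Suppose $y=v_0+\eta x^{-s}+\cdots$, where $s\ge1$,
$0\ne\eta\in F$, and the preceding terms $v_0$ are already known to be complex.
Write $L(\p+v_0)=\sum_{i\le n}b_i\p^i$, with $b_i\in\C((x))$ and $b_n=1$. Then
$$(\p+y-v_0)^i\cdot1=\beta_i(\eta)x^{-is}+\cdots,$$
where $\beta_i$ is a monic integer polynomial of degree $i$. The number
$\min_i(\ord b_i-is)$ is negative. The coefficient of this power of $x$ in the
Riccati equation is a nonzero complex polynomial evaluated at $\eta$, and it must
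vanish. So $\eta\in\C$, and the claim follows by induction.

Thus all $y_t$ have the same polar part $v$. The series
$\varphi_t=\exp\int(y_t-v)\in F[[x]]$ solve $L(\p+v)\varphi=z^n\varphi$, and their
Wronskian $W$ is nonzero by the determinant above. From $W'=-nvW$ we get
$v=\beta/x$ with $n\beta=-\ord W$. By the proof of Lemma 1, the orders of the
solutions of this equation are distinct modulo $n$. Since $\ord W$ is their sum
minus $\binom n2$, it is divisible by $n$. Hence $\beta$ is an integer, and the
$x^\beta\varphi_t$ are Laurent solutions of $L\psi=z^n\psi$. By Lemma 1, $L$ is
monodromy-free.

Finally, the $u_{j,0}$ take only countably many values on the test, which is
irreducible. So they are constant, and so is the type. Theorem 1 is proven.

\sect{4} To show that one test does not follow from others, we need many
polynomials that pass the others. We look for polynomials that have no poles at
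all on them. Let $\cS$ be as in Theorem 2, and put
$$R=\{P\in\cA:\ P[L]\in\C[[x]]\ \text{for all }L\in T',\ T'\in\cS\}.$$
This is a differential subalgebra of $\cA$, and its elements pass every member of
$\cS$.

\stat{Lemma 3} There is a nonzero $Q\in\cA$ with $Q[L]\in x\C[[x]]$ for all
$L\in T'$, $T'\in\cS$.

\itm{Proof} Give $u_j^{(i)}$ the weight $n-j+i$, and let $\cA_p$ be the space of
polynomials of weight at most $p$. Choose $N\ge n$ so that the $u_{j,s}$ with $s>N$
are free on all members of $\cS$. Put $g=(n-1)N-\binom n2$ and
$\Pi(q)=\prod_{s>N}(1-q^s)^{1-n}$. The algebra $\cA$ has $g$ generators of weight
$\le N$, and $n-1$ generators of each greater weight. Hence
$$\sum_p\dim\cA_p\,q^p\ge C_1(1-q)^{-g-1}\Pi(q),\qquad0<q<1,$$
with a constant $C_1>0$.

Let $h_{T'}(p)$ be the dimension of the space of functions on $T'$ given by
polynomials of weight at most $p$ in the $u_{j,s}$. On $T'$, the coefficients with
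$s\le N$ range over an affine variety of dimension $g-c(T')\le g-2$. The usual
bound for its Hilbert function gives
$$\sum_ph_{T'}(p)q^p\le C_2(1-q)^{-g+1}\Pi(q).$$

For $P\in\cA_p$, the coefficient of $x^{-t}$ in $P[L]$ has weight at most $p-t$.
So the requirement of the lemma amounts to at most
$\sum_{T'\in\cS}\sum_{i\le p}h_{T'}(i)$ linear conditions on $P$. The generating
series of these numbers is $O\bigl((1-q)^{-g}\Pi(q)\bigr)$ as $q\to1$. For some
$p$ there are therefore fewer conditions than $\dim\cA_p$. $\Box$

\medskip
We fix such a $Q$. Note that $P[L_T]\ne0$ for every nonzero $P\in\cA$ and every
family $T$. Indeed, $T$ contains operators with Laurent polynomial coefficients
whose jets at $x=1$ are arbitrary.

\stat{Lemma 4} If $T$ follows from $\cS$, then $P[L_T]$ has no pole for any
$P\in R$.

\itm{Proof} Suppose $P[L_T]$ has a pole of order $p\geq 1$. All powers $P^{b+1}$
lie in $R$, so they pass $T$. Varying $u_j$ by $x^s$, with $s$ large, gives
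$$\res_x\bigl(P[L_T]^b\,D_jx^s\bigr)=0,\qquad
D_j=\sum_i\frac{\p P}{\p u_j^{(i)}}[L_T]\,\p^i .$$
Since $P$ is not constant, $D_j\ne0$ for some $j$. There is then an integer $e$
such that $D_jx^s$ has order exactly $s-e$ for all large $s$. For large $b$ and
$s=pb+e-1$ the product has a simple pole, a contradiction. $\Box$

\sect{5} We now show that an operator on which $R$ has no poles arises by
collisions of poles belonging to $\cS$. This requires a fact of Schubert calculus.

Let $\cE$ be a finite-dimensional space of holomorphic functions in a disc around
$0$, with a nowhere vanishing Wronskian. For an $M$-dimensional subspace
$U\subset\cE$, write the orders of its elements at a point $x$ as
$\kappa_M<\kappa_{M-1}+1<\dots<\kappa_1+M-1$. This defines a partition
$\kappa(U,x)$, whose size is the order of the Wronskian of $U$ at $x$. Given
partitions $\nu^1,\dots,\nu^r$ in the $M\times(\dim\cE-M)$ rectangle, let $Z$ be
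the set of all $(U,x_1,\dots,x_r)$ with distinct $x_a$ and
$\kappa(U,x_a)\supseteq\nu^a$.

\stat{Lemma 5} Let $\nu=\kappa(U_0,0)$ and $|\nu|=\sum|\nu^a|$. The point
$(U_0,0,\dots,0)$ lies in the closure of $Z$ if and only if $s_\nu$ occurs in
$s_{\nu^1}\cdots s_{\nu^r}$.

\medskip
This goes back to Eisenbud and Harris [9]; a proof is included in Section 7.

Let $K\supset\C$ be an algebraically closed field, complete for a nontrivial
non-archimedean absolute value that is trivial on $\C$. Let $\cO$ be its ring of
integers, $\fm$ the maximal ideal, and $\bar k=\cO/\fm$. Take distinct points
$x_1,\dots,x_r\in\fm$ and put $D=\prod(x-x_a)$. By Weierstrass division, an element
of $\cO[[x]][1/D]$ with poles of order at most $N$ at all $x_a$ lies in
$D^{-N}\cO[[x]]$.

An operator $L^\circ$ with coefficients in $\cO[[x]][1/D]$ has an expansion $L_a$
at each $x_a$, which is an operator over $K$. It also has a reduction $\bar L$,
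which is an operator over $\bar k$. We call $\bar L$ a {\it collision} of
$L_1,\dots,L_r$. Translating $x$ by an element of $\fm$ does not change $\bar L$,
so we may assume $x_1=0$.

\stat{Lemma 6} Let $r\ge2$, and let each $L_a$ be monodromy-free, of type $\la^a$.
Then $\bar L$ is monodromy-free. If $\mu$ is its type, then $s_\mu$ occurs in
$s_{\la^1}\cdots s_{\la^r}$, and $\sum_a(c(L_a)-1)\le c(\bar L)-2$.

\itm{Proof} {\it The lattice.} Let $V_a$ be a lattice preserved by $L_a$. Choose
$N$ so that each $V_a$ lies between $(x-x_a)^{N}K[[x-x_a]]$ and
$(x-x_a)^{-N}K[[x-x_a]]$, and put $M=rN$. Let $U$ be the space of polynomials
$f\in K[x]$ of degree less than $2M$ with $f/D^N\in V_a$ for all $a$. By
\eqref{type} and the Chinese remainder theorem, $\dim U=M$. The module
$U\cap\cO[x]$ is a direct summand of the module of all polynomials of degree less
than $2M$ over $\cO$. So its reduction $\bar U$ also has dimension $M$.

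The module $D^{-N}(U\cap\cO[x])+D^N\cO[[x]]$ consists of the elements of
$\cO[[x]][1/D]$ that lie in every $V_a$. It is therefore preserved by $L^\circ$.
Hence $\bar L$ preserves the lattice $x^{-M}\bar U+x^M\bar k[[x]]$ and is
monodromy-free.

{\it The type.} Since $H_1=u_{n-2}/n$ has no residue at any $x_a$,
$$u_{n-2}+\sum_an|\la^a|(x-x_a)^{-2}\in\cO[[x]].$$
Reduction gives $|\mu|=\sum|\la^a|$. By \eqref{type},
\begin{align*}
\kappa(U,x_a)&\supseteq\nu^a:=(N-\la^a_M,\dots,N-\la^a_1),\\
\kappa(\bar U,0)&=\nu:=(M-\mu_M,\dots,M-\mu_1),
\end{align*}
and $|\nu|=M^2-|\mu|=\sum|\nu^a|$.

Apply Lemma 5 to the space $\cE$ of polynomials of degree less than $2M$. Here $Z$
is defined algebraically over $\C$, and $(U,x_1,\dots,x_r)$ is a $K$-point of it.
Its reduction $(\bar U,0,\dots,0)$ is a $\bar k$-point of the closure. So the fibre
of the closure over the origin meets the Schubert cell of $\nu$, and $s_\nu$ occurs
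in $\prod s_{\nu^a}$. The representation of $GL_M$ with highest weight $\nu^a$ is
the dual of that with highest weight $\la^a$, twisted by $\det^N$. The same holds
for $\nu$ and $\mu$, with $\det^M$. Hence $s_\mu$ occurs in $\prod s_{\la^a}$.

{\it The inequality.} Now let $N$ be any large integer. Let $\delta_a$ be the
defect of the coefficients of $L_a$ of weights $1,\dots,N$. Let $F_0$ be the field
generated over $\C$ by all these coefficients and by $x_2,\dots,x_r$. Its
transcendence degree is at most $r-1+r(n-1)N-\sum\delta_a$. The absolute value is
nontrivial on $F_0$, because $0\ne x_2\in\fm$. So the transcendence degree of its
residue field is smaller by at least one.

The series $D^{n-j}u_j$ lies in $\cO[[x]]$. By Hermite interpolation, its remainder
modulo $D^{N+1}$ has coefficients in $F_0\cap\cO$. Thus the residue field of $F_0$
contains the coefficients $\bar u_{j,s}$ of $\bar L$ with
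$1\le s\le r(N+1)-1-(r-1)(n-j)$. There are $r(n-1)N-(r-1)\binom n2$ of these. Their
defect is therefore at least
$$\sum_a\delta_a-(r-1)\tbinom n2-r+2 .$$
Letting $N\to\infty$ gives $c(\bar L)\ge\sum c(L_a)-r+2$. $\Box$

\stat{Lemma 7} Let $L$ be an operator over $k$ that is not regular. Suppose that
$Q[L]\ne0$ and that $P[L]\in k[[x]]$ for all $P\in R$. Then $L$ is monodromy-free.
Either it satisfies the equations of a member of $\cS$, or its type $\mu$ satisfies
\eqref{main} for some $T_1,\dots,T_r\in\cS$, $r\ge2$, with $c(L)$ in place of
$c(T)$.

\itm{Proof} We use induction on $d=\ord Q[L]$, for all fields $k$ at once. Define
$\phi:R\to k$ by $\phi(P)=P[L]|_{x=0}$, and put $\fp=\ker\phi$. For $T'\in\cS$, let
$I_{T'}$ be the kernel of the corresponding map $P\mapsto P[L_{T'}]|_{x=0}$. It is a
prime ideal of $R$, and it contains $Q$.

If $P$ lies in all the $I_{T'}$, then $P^nu_j\in R$ for all $j$, because tests are
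Fuchsian. Some $u_j$ has a pole at our operator $L$, so $P\in\fp$. Thus $\fp$
contains $\bigcap I_{T'}$, and hence contains one of the $I_{T'}$. Fix this $T'$,
put $B=R/I_{T'}$, and regard $\phi$ as a map on the domain $B$.

For $P\in R$ put $\hat P=P[L_{T'}]$. Its Taylor coefficients are the classes of
$\p^sP/s!$, so $\hat P\in B[[x]]$ and $\phi(\hat P)=P[L]$. Write
$\hat Q=\sum f_sx^s$. Then $f_0=0$ and $\phi(f_d)\ne0$, and $\phi$ kills the ideal
$J=(f_0,\dots,f_{d-1})$ of $B$. In particular $d\ge1$. The coefficients of $L_{T'}$
are the quotients
\begin{equation}\label{quot}
u_j=\widehat{Q^nu_j}\big/\hat Q^{\,n}.
\end{equation}

If $J=0$, these series have their coefficients in $B[1/f_d]$, and $\phi$ takes them
to the coefficients of $L$. So $L$ satisfies the equations of $T'$.

Let $J\ne0$. Choose a prime $\fq$ of $B$ that is minimal over $J$ and killed by
$\phi$. Choose a valuation ring of the fraction field of $B$ that dominates $B_\fq$.
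In it $J$ generates a principal ideal $(\pi)$. Localize at the radical of $(\pi)$;
by minimality, the centre in $B$ is still $\fq$. Then divide by the prime ideal
$\bigcap_s(\pi^s)$. We get a valuation ring of rank one in which $\pi\ne0$. Embed it
in a ring $\cO$ as above. The result is a homomorphism $\theta:B\to\cO$ with
$\theta^{-1}(\fm)=\fq$ and $\theta(J)\ne0$.

Apply $\theta$ to the numerators and denominators in \eqref{quot}, and call the
resulting operator $L^\circ$. We have $R[1/Q]=\cA[1/Q]$, and
$P\mapsto\theta\hat P$ is a differential homomorphism. Therefore
$P[L^\circ]=\theta\hat P\in\cO[[x]]$ for all $P\in R$.

By Weierstrass preparation, $\theta\hat Q$ is a unit times a monic polynomial of
degree $d$ with all its roots in $\fm$. Zero is a root, since $f_0=0$. It is not the
only root, since $\theta(J)\ne0$. So every root has multiplicity less than $d$. The
poles $x_1,\dots,x_r$ of $L^\circ$ are among these roots, and the induction
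hypothesis applies to the expansions $L_1,\dots,L_r$.

The reduction $\bar L$ has its Laurent coefficients in $(B/\fq)[1/f_d]$, and $\phi$
takes them to those of $L$. So $L$ is a specialization of $\bar L$, and it suffices
to prove the lemma for $\bar L$. In particular $\bar L$ has a pole, so $r\ge1$.

If $r=1$, translate $x_1$ to $0$. The coefficients of $L_1$ then lie in
$x^{-n}\cO[[x]]$, so $\bar L$ is a specialization of $L_1$, and we are done.

Let $r\ge2$. By induction, each $L_a$ comes with a list of one or more members of
$\cS$. The Schur function of the type of $L_a$ occurs in the product over its list,
and the sum of the numbers $c-1$ over the list is at most $c(L_a)-1$. Join the
lists. Lemma 6 and the nonnegativity of the Littlewood--Richardson coefficients give
\eqref{main}. $\Box$

\medskip
By Lemma 4, Lemma 7 applies to $L=L_T$. This proves Theorem 2.

\itm{Remark} The proof also gives an exact, though not combinatorial, criterion for
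arbitrary tests. Take the smallest class of operators that contains the regular ones
and those satisfying the equations of a member of $\cS$, and is closed under
specializations and collisions. Then $T$ follows from $\cS$ if and only if $L_T$ is
in this class. The ``only if'' part is what the induction shows. The ``if'' part
holds because $\res_xP[\bar L]$ is the reduction of the sum of the residues of the
$P[L_a]$.

\sect{6} We turn to Theorem 3. A residue $\res_xP[L]$ depends on finitely many
coefficients of $L$. So when $L$ is a B\"acklund transform of a regular operator, we
may assume that the regular operator has polynomial coefficients.

\itm{Proof of {\rm(a)}} Take the chain of Lemma 2 leading to $L\in X_\mu$. Take a
small circle around $0$ such that the solutions used in the chain have no zeros or
poles on or inside it, except at $0$. We claim that, near the circle, each operator
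of the chain is a uniform limit of operators that are meromorphic in the disc and
have only poles of type $(1)$. By the residue theorem, this implies (a).

The claim is trivial for the regular operator. Let it hold for an operator $L'$ of
the chain, with approximations $L'_t$, and let the next step use $\psi\in\ker L'$.
The solutions of $L'_t$ are meromorphic in the disc. Choose $\psi_t\in\ker L'_t$
tending to $\psi$ near the circle. After a small perturbation, $\psi_t$ has order
$-1$ at each pole of $L'_t$ and has no multiple zeros. Indeed, a multiple zero at a
given point is a condition of codimension two on the solution. By \eqref{darb}, the
transform of $L'_t$ by $\psi_t$ is regular at the old poles and has poles of type
$(1)$ at the zeros of $\psi_t$. This proves the claim. $\Box$

\itm{Proof of {\rm(b)}} If $(1)\in S$, both statements hold, by (a) and because
$s_\mu$ occurs in $s_{(1)}^{|\mu|}$. Otherwise the necessity is contained in
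Theorem 2. It remains to show that $X_\mu$ follows from
$X_{\la^1},\dots,X_{\la^r}$ when $s_\mu$ occurs in $\prod s_{\la^a}$.

Let $L_0$ be regular and $Y\subset\ker L_0$. By \eqref{darb} and [6, I.(1.7)], the
type of the transform of $L_0$ by $Y$ at a point $x$ is the transposed partition
$\kappa(Y,x)'$.

Every $L\in X_\mu$ is such a transform. To see this, put $b=\mu_1$. By the
assumption on hooks, $\mu$ has at most $n-b$ rows. So the set \eqref{type} for $\mu$
consists of all integers $\ge n-b$ and of $n-b$ integers in $[-b,n-b)$. The latter
are exponents of $L$. Transform $L$ by a space of solutions with these orders. By
\eqref{darb} the result $L_0$ is regular. Then $L$ is the transform of $L_0$ by a
subspace $Y$ of dimension $b$, and $\kappa(Y,0)=\mu'$.

Assume that $L_0$ has polynomial coefficients, and apply Lemma 5 to $\cE=\ker L_0$.
Since $s_{\mu'}$ occurs in $\prod s_{(\la^a)'}$, there are subspaces $Y_t\to Y$ and
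distinct points $x_{a,t}\to0$ with $\kappa(Y_t,x_{a,t})\supseteq(\la^a)'$. For large
$t$, the Wronskian of $Y_t$ has exactly $|\mu|=\sum|\la^a|$ zeros in a fixed small
disc. So these inclusions are equalities, and there are no other zeros in the disc.

The transform of $L_0$ by $Y_t$ thus has exactly $r$ poles in the disc, of types
$\la^1,\dots,\la^r$. It tends to $L$ near the boundary circle. If $P$ passes all
$X_{\la^a}$, the residue theorem gives $\res_xP[L]=0$. $\Box$

\itm{Proof of {\rm(c)}} For $n\ge4$, apply (b): the hooks of $(2,2)$ are at most
$3$, and $s_{(2,2)}$ occurs in $s_{(2)}^2$.

For $n=2,3$ we must exclude \eqref{main}. It would give $r\ge2$ cores
$\la^a\subseteq\mu$ such that
\begin{equation}\label{num}
m_a:=\ell(\la^a)-1\ge1,\qquad\sum|\la^a|=|\mu|,\qquad\sum m_a\le\ell(\mu)-2 .
\end{equation}

Let $n=2$. The cores are staircases, and $2|\la|=\ell(\la)(\ell(\la)+1)$. With
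$M=\sum m_a$, we get the contradiction
$$2|\mu|\ge(M+2)(M+3)>M^2+3M+2r\ge\sum(m_a+1)(m_a+2)=2\sum|\la^a| .$$

Let $n=3$. A core with first row $p$ and first column $q$ has the exponents
$-p<1+p-q<q+2$. Hence $p\le2q$ and $q\le2p$. With $\sigma=p+q$, formulas
\eqref{size} give
$$3|\la|=p^2-pq+q^2+\sigma\le\sigma^2/3+\sigma,\qquad
3\ell(\la)\in\{2\sigma-1,\,2\sigma\}.$$
If $m=\ell(\la)-1\ge1$, then $\sigma=3(m+1)/2$ for odd $m$ and $\sigma=(3m+4)/2$ for
even $m$. In both cases $|\la|\le m(m+7)/4$.

Let $m_1$ be the largest of the $m_a$. From now on $p,q,\sigma$ refer to $\la^1$.
Let $\mu$ have first row $p+\alpha$ and first column $q+\beta$, where
$\alpha,\beta\ge0$. Put
$$t=\alpha+\beta,\quad\gamma=\min(\alpha,\beta),\quad M=\sum_{a\ge2}m_a,\quad
m=\max_{a\ge2}m_a,\quad s=\tfrac32(m+1).$$
By \eqref{num}, $M\le\ell(\mu)-\ell(\la^1)-1\le2(t-1)/3$. It follows that
$3\le s\le t+\frac12$. Also $s\le\sigma$, because $m\le m_1$. On one hand,
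$$3\sum_{a\ge2}|\la^a|\le\tfrac34M(m+7)\le(t-1)\Big(\frac s3+3\Big).$$
On the other hand,
\begin{align*}
3\bigl(|\mu|-|\la^1|\bigr)
&=\alpha(2p-q)+\beta(2q-p)+t^2-3\gamma(t-\gamma)+t\\
&\ge t^2+t-\gamma(3t-s)+3\gamma^2\ \ge\ t^2+t-\frac{(3t-s)^2}{12}.
\end{align*}
The second bound exceeds the first by
$$\frac{t^2}4-2t+3+\frac{s(2t+4-s)}{12}\ \ge\ \frac{t^2}4-2t+3+\frac{2t+1}4
=\frac{(t-3)^2+4}4>0 .$$
This contradicts $\sum|\la^a|=|\mu|$. $\Box$

\sect{7} We add some words on the relation to earlier work. The proof that the
$X_\la$ are tests is the B\"acklund argument of Morosi and Pizzocchero [4], iterated
and taken in the form given in [2]. The sets $X_\la$ themselves are familiar. For
$n=2$ they were described by Duistermaat and Gr\"unbaum [7], and their numbering by
partitions is that of the strata of the Grassmannian of Sato and Segal--Wilson [8].
Varying the free coefficients in order to bound the poles of a variational
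derivative is a device from the proof of the Treves theorem; see [12] and also [13].
The new points here are that no other tests exist, and Theorems 2 and 3(b,c).

Some questions are not settled here. For $n\ge4$ and cores $\mu$ with a hook longer
than $n$, we do not know whether the conditions \eqref{main} for maximal tests are
sufficient. We also do not treat infinite sets $\cS$.

It remains to prove Lemma 5. For the rational normal curve, degenerations of this
kind are studied in [9] and [10]. The argument for an arbitrary $\cE$ is short.

\itm{Proof of Lemma 5} Let ${\rm Gr}$ be the Grassmannian of $M$-dimensional
subspaces of $\cE$, and put $\Delta=\dim{\rm Gr}-|\nu|$. The condition
$\kappa(U,x)\supseteq\kappa$ defines a Schubert variety $\Omega_\kappa(x)$ of
codimension $|\kappa|$, which moves holomorphically with $x$. So every component of
$Z$ has dimension at least $\Delta+r$.

Let $U$ lie in the fibre of the closure $\bar Z$ over the origin. Its Wronskian is a
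limit of functions with at least $|\nu|$ zeros tending to $0$. So it vanishes at $0$
to order at least $|\nu|$. This fibre therefore lies in the union of the
$\Omega_\kappa(0)$ with $|\kappa|=|\nu|$, which has dimension $\Delta$. By
semicontinuity, all nearby fibres have dimension at most $\Delta$.

Near the origin, the varieties $\Omega_{\nu^a}(x_a)$ with distinct $x_a$ thus meet
properly. Their intersection is an effective cycle with support $Z$, and its closure
meets each ${\rm Gr}\times\{(x_1,\dots,x_r)\}$ properly. The resulting cycles on
${\rm Gr}$ are effective and are supported on the whole fibres of $\bar Z$. They all
have the same class, namely the product of the Schubert classes of the $\nu^a$; see
[11, Chs.~7, 10, 14].

The cycle at the origin is therefore $\sum_\kappa n_\kappa\Omega_\kappa(0)$, where
$n_\kappa$ is the coefficient of $s_\kappa$ in $\prod s_{\nu^a}$. The point $U_0$
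lies in $\Omega_\nu(0)$ and in no other variety of this sum. So it belongs to the
fibre exactly when $n_\nu>0$. $\Box$

\vspace{.2in}
\noindent{\bf References.}

\medskip
\noindent{\bf 1.} Dickey, L. A.: On a generalization of the Treves criterion for KdV
hierarchy to higher hierarchies, {\it Lett. Math. Phys.} {\bf 65} (2003), 187--197.\\
{\bf 2.} Dickey, L. A.: On the Treves criterion for the Boussinesq and other GD
hierarchies, arXiv: nlin/0407016 (2004).\\
{\bf 3.} Treves, F.: An algebraic characterization of the Korteweg--de Vries
hierarchy, {\it Duke Math. J.} {\bf 108} (2001), 251--294.\\
{\bf 4.} Morosi, C. and Pizzocchero, L.: On a theorem by Treves, arXiv:
nlin/0405007 (2004).\\
{\bf 5.} Dickey, L. A.: {\it Soliton Equations and Hamiltonian Systems}, 2nd ed.,
World Scientific, 2003.\\
{\bf 6.} Macdonald, I. G.: {\it Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.\\
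{\bf 7.} Duistermaat, J. J. and Gr\"unbaum, F. A.: Differential equations in the
spectral parameter, {\it Comm. Math. Phys.} {\bf 103} (1986), 177--240.\\
{\bf 8.} Segal, G. and Wilson, G.: Loop groups and equations of KdV type,
{\it Publ. Math. IHES} {\bf 61} (1985), 5--65.\\
{\bf 9.} Eisenbud, D. and Harris, J.: When ramification points meet,
{\it Invent. Math.} {\bf 87} (1987), 485--493.\\
{\bf 10.} Speyer, D. E.: Schubert problems with respect to osculating flags of
stable rational curves, arXiv: 1209.5409 (2012).\\
{\bf 11.} Fulton, W.: {\it Intersection Theory}, 2nd ed., Springer, 1998.\\
{\bf 12.} Dickey, L. A.: On Treves' algebraic characterization of the KdV hierarchy,
arXiv: nlin/0304013 (2003).\\
{\bf 13.} Dickey, L. A.: Proof of the Treves theorem on the KdV hierarchy,
{\it Ann. Inst. Fourier} {\bf 55} (2005), 2015--2023.

\end{document}
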